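# Postnikov presentations of coalgebras over a comonad, without connectivity hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess and Shipley constructed a model structure on the coalgebras over a comonad in which the fibrations are the retracts of Postnikov towers of cofree fibrations. They need a filtration of the weak equivalences and connectivity axioms that make a countable tower converge. Later existence theorems avoid these axioms but lose the description of the fibrations. We show that for accessible comonads on combinatorial model categories the filtration and the connectivity axioms can be deleted, with no loss in the conclusion. The reason is a convergence theorem for transfinite towers in presentable ∞-categories. For accessible model categories, the description of the fibrations turns out to be equivalent to the existence of a proper class of measurable cardinals.

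## 1. Introduction

Let $U:\mathbf C\rightleftarrows\mathbf M:F$ be an adjunction with left adjoint $U$, where $\mathbf C$ is bicomplete and $\mathbf M$ is a model category with classes $\mathsf{Cof},\mathsf{Fib},\mathsf W$. The *left-induced* model structure on $\mathbf C$, if it exists, has cofibrations $U^{-1}\mathsf{Cof}$ and weak equivalences $U^{-1}\mathsf W$. The main example is the forgetful–cofree adjunction for the category $\mathbf M_K$ of coalgebras over a comonad $K$. If $\mathbf M$ is locally presentable and $K$ is accessible, then $\mathbf M_K$ is locally presentable [CR, Appendix A].

For a class of maps $\mathsf X$, an *$\mathsf X$-tower of length $\lambda$* is an inverse system $(P_\alpha)_{\alpha\le\lambda}$, continuous at limit ordinals, in which each $P_{\alpha+1}\to P_\alpha$ is a pullback of a map in $\mathsf X$. Let $\mathrm{Post}(\mathsf X)$ be the class of composites $P_\lambda\to P_0$, and let $\widehat{\mathrm{Post}}(\mathsf X)$ be the class of their retracts. The class $\mathrm{Post}(\mathsf X)$ is closed under pullbacks and composites of continuous towers, and $F\,\mathrm{Post}(\mathsf X)\subseteq\mathrm{Post}(F\mathsf X)$.

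A pair $(\mathsf X,\mathsf Z)$ is a *weak Postnikov presentation* of $\mathbf M$ if
$$\mathsf{Fib}=\widehat{\mathrm{Post}}(\mathsf X),\qquad \mathsf{Fib}\cap\mathsf W=\widehat{\mathrm{Post}}(\mathsf Z).$$
This is the notion used in [BHKKRS]. It is a *Postnikov presentation*, as in [HS], if in addition every map factors both as a cofibration followed by a map in $\mathrm{Post}(\mathsf Z)$ and as a trivial cofibration followed by a map in $\mathrm{Post}(\mathsf X)$. The *generic* presentation is $(\mathsf{Fib},\mathsf{Fib}\cap\mathsf W)$.

### Previous results

The main theorem of Hess and Shipley [HS, Theorem 5.8] says that $\mathbf M_K$ has the left-induced model structure, with fibrations $\widehat{\mathrm{Post}}(F\mathsf X)$, under three hypotheses.

1. $\mathbf M$ has a Postnikov presentation $(\mathsf X,\mathsf Z)$ with $\mathsf Z\subseteq\mathrm{Post}(\mathsf X)$.
2. $K$ is *tractable*: (K0) $\mathbf M_K$ is complete; (K1) coalgebra structure maps are cofibrations; (K2) $K$ preserves cofibrations; (K3) a map $A\to FQ\times B$ lies in $U^{-1}\mathsf{Cof}$ if its first component does; (K4) pullbacks of maps in $F\mathsf Z$ lie in $U^{-1}\mathsf W$.
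3. There is a filtration by "$n$-equivalences" satisfying a Mittag-Leffler axiom (K5) and an axiom (K6) saying that each step of a certain tower raises connectivity.

The existence statement has since been superseded in the locally presentable setting. A model category is *accessible* if it is locally presentable and has accessible functorial factorizations.

**Existence theorem** ([BHKKRS, Theorem 2.23], based on [MR]; [HKRS], corrected in [GKR, Corollary 2.7]). *Let $\mathbf M$ be an accessible model category and $\mathbf C$ locally presentable. The left-induced model structure exists if and only if every map with the right lifting property against $U^{-1}\mathsf{Cof}$ lies in $U^{-1}\mathsf W$ (the acyclicity condition). It is combinatorial if $\mathbf M$ is.*

This theorem specifies the fibrations only by a lifting property. The introduction of [BHKKRS] poses the problem of finding "reasonable conditions" under which $(F\mathsf X,F\mathsf Z)$ is a Postnikov presentation of $\mathbf C$. The obstacle is that the small object argument does not dualize. Péroux [Pé] has such presentations for comodules over simply connected coalgebras over a finite product of fields. Positselski [Po] has an analogue for cotorsion pairs, with towers of length at most $\omega+k$, under hypotheses on resolution dimension. I know of no general result.

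### New results

Consider two conditions.

* **(T)** For every cofibration $i:UA\to Q$ and every map $f:A\to B$, the map $(i^\sharp,f):A\to FQ\times B$ lies in $U^{-1}\mathsf{Cof}$. Here $i^\sharp$ is the transpose of $i$.
* **(Ac)** For every trivial fibration $Q\to *$ and every $B$, the projection $FQ\times B\to B$ lies in $U^{-1}\mathsf W$.

Condition (T) follows from (K1)–(K3), because $Ui^\sharp$ is the structure map of $A$ followed by $Ki$. It also holds for *every* $U$ if cofibrations are left cancellable ($gf\in\mathsf{Cof}\Rightarrow f\in\mathsf{Cof}$), because $i$ factors through $U(i^\sharp,f)$. This covers every $\mathbf M$ whose cofibrations are the monomorphisms. Condition (Ac) is a special case of (K4) for the generic presentation.

**Theorem 1.** *Let $\mathbf M$ be combinatorial and $\mathbf C$ locally presentable, for example $\mathbf C=\mathbf M_K$ with $K$ accessible. Assume (T). The following are equivalent.*

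1. *(Ac) holds.*
2. *The left-induced model structure exists.*
3. *It exists, and $(F\mathsf X,F\mathsf Z)$ is a Postnikov presentation of it for every Postnikov presentation $(\mathsf X,\mathsf Z)$ of $\mathbf M$. In particular its fibrations are $\widehat{\mathrm{Post}}(F\mathsf X)$.*

So the full conclusion of Hess and Shipley needs no filtration, no (K5), no (K6), and no inclusion $\mathsf Z\subseteq\mathrm{Post}(\mathsf X)$. As an application, Corollary 4.1 describes the fibrations of dg comodules over an arbitrary dg coring. Without (T) we still have the following.

**Theorem 2.** *Let $\mathbf M$ be combinatorial and $\mathbf C$ locally presentable, and suppose that the left-induced model structure exists.*

*(a) For any Postnikov presentation $(\mathsf X,\mathsf Z)$ of $\mathbf M$, every map in $\mathbf C$ is a weak equivalence followed by a map in $\mathrm{Post}(F\mathsf X)$.*

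*(b) For any weak Postnikov presentation $(\mathsf X,\mathsf Z)$ of $\mathbf M$, the pair $(F\mathsf X,F\mathsf Z)$ is one for $\mathbf C$ if and only if every trivial fibration of $\mathbf C$ lies in $\widehat{\mathrm{Post}}(F\mathsf Z)$.*

No fixed ordinal bounds the lengths of the towers, even for a single tractable comonad (Proposition 4.2). In the full generality of the existence theorem, the answer to the problem of [BHKKRS] depends on set theory.

**Theorem 3.** *The following are equivalent.*

1. *There are arbitrarily large measurable cardinals.*
2. *Whenever $\mathbf M$ is an accessible model category, $\mathbf C$ is locally presentable, and the left-induced structure exists, $F$ takes the generic presentation to a Postnikov presentation, and every weak Postnikov presentation to a weak Postnikov presentation.*
3. *For every accessible comonad $K$ on an accessible model category satisfying (T) and (Ac), the fibrations of $\mathbf M_K$ lie in $\widehat{\mathrm{Post}}(F\mathsf{Fib})$.*

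In particular, Theorem 1 with "accessible" in place of "combinatorial" is false in Gödel's constructible universe.

Our convergence theorem also has an ∞-categorical consequence. Call an object $Z$ *$U$-local* if $\mathrm{Map}(-,Z)$ inverts every map inverted by $U$.

**Theorem 4.** *Let $U:\mathcal C\rightleftarrows\mathcal M:F$ be an adjunction of presentable ∞-categories, and let $X\in\mathcal C$. Define a tower under $X$ by*
$$T_0=*,\qquad T_{\alpha+1}=T_\alpha\times_{FUT_\alpha}FUX,$$
*taking limits at limit ordinals. It is eventually constant, with value the $U$-localization of $X$. Hence the $U$-local objects are the closure of the image of $F$ under small limits. In particular, $U$ is conservative if and only if the image of $F$ generates $\mathcal C$ under small limits.*

The last equivalence was known with "limits and $\kappa$-filtered colimits, for every $\kappa$" in place of "limits", by Yanovski [Y, Proposition 2.17] combined with Ragimov–Schlank [RS]. For any $A_\infty$ ring spectrum $E$, Theorem 4 applied to $E\wedge\Sigma^\infty_+$ shows that the $E$-local spaces are generated under homotopy limits by the infinite loop spaces of $E$-modules. For ordinary homology with coefficients in $\mathbb F_p$ or a subring of $\mathbb Q$, a convergent long tower is due to Dror and Dwyer [DD].

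**Scope and conventions.** The theorem of Hess and Shipley does not assume local presentability, and ours do. I do not know whether (T) can be dropped for combinatorial $\mathbf M$ without large cardinals, given that the model structure exists. Theorem 2(b) reduces the weak form of that question to trivial fibrations. We use the size conventions of [HTT]: sets, ordinals and cardinals are small, and choice is available for classes. Theorems 1, 2 and 4 use no further set-theoretic assumption.

## 2. Convergence of long towers

In this section $U:\mathcal C\to\mathcal M$ is a functor between presentable ∞-categories that preserves filtered colimits. The ∞-category $\mathrm{Ar}(\mathcal C)$ of arrows is presentable, with limits and colimits computed pointwise. We write $[a,b]$ for the set of homotopy classes of morphisms, that is, of commutative squares, from an arrow $a$ to an arrow $b$. Lifts and factorizations of morphisms are meant up to homotopy. An arrow $a$ is a *$U$-equivalence* if $Ua$ is invertible.

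Call a morphism $a\to b$ *null* if it factors through an invertible arrow. Let $\bar a$ be the identity of the target of $a$. The canonical morphism $\eta:a\to\bar a$ is the reflection of $a$ into the invertible arrows, so $a\to b$ is null exactly when it factors through $\eta$. Call a morphism *$U$-null* if its image in $\mathrm{Ar}(\mathcal M)$ is null. A composite with a $U$-null factor is $U$-null.

**Lemma 2.1.** *For each arrow $a$ there is a set $S(a)$ of $U$-null morphisms out of $a$ such that every $U$-null morphism out of $a$ factors through one of them.*

*Proof.* Choose a regular cardinal $\kappa$ such that $\mathrm{Ar}(\mathcal C)$ is $\kappa$-compactly generated and $a$, $Ua$ and $\overline{Ua}$ are $\kappa$-compact. Let $S(a)$ be a set of representatives of the $U$-null morphisms from $a$ to $\kappa$-compact objects.

Let $u:a\to b$ be $U$-null, say $Uu=v\eta$ with $v:\overline{Ua}\to Ub$. Write $b$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $b_j$, so that $Ub=\operatorname{colim}Ub_j$. For some $j$, the morphisms $u$ and $v$ lift to $u_j:a\to b_j$ and $v_j:\overline{Ua}\to Ub_j$. The classes $Uu_j$ and $v_j\eta$ have the same image in $[Ua,Ub]=\operatorname{colim}[Ua,Ub_j]$. After increasing $j$ they are equal, and then $u_j$ is $U$-null. ∎

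The next proof is modelled on the classical proof that the Ulm filtration of an abelian $p$-group ends at its largest divisible subgroup.

**Lemma 2.2.** *Let $(g_\alpha)$ be an inverse system in $\mathrm{Ar}(\mathcal C)$, indexed by all ordinals, with every $g_{\alpha+1}\to g_\alpha$ $U$-null. For every arrow $a$ and ordinal $\beta$ there is $\alpha\ge\beta$ such that, for each $a\to g_\alpha$, the composite $a\to g_\beta$ factors through a $U$-equivalence.*

*Proof.* Call a morphism to $g_\beta$ *persistent* if it lifts to $g_\alpha$ for every $\alpha\geq\beta$. The images of the maps $[a,g_\alpha]\to[a,g_\beta]$ form a decreasing family of subsets of a set, so they are eventually constant. For large $\alpha$ the image therefore consists of persistent morphisms. It suffices to show that every persistent $v:a\to g_\beta$ factors through a $U$-equivalence.

We claim that $v=v'u$ with $u$ $U$-null and $v'$ persistent. Given $\alpha\ge\beta$, lift $v$ to $g_{\alpha+1}$. The composite $a\to g_{\alpha+1}\to g_\alpha$ is $U$-null, so it factors through some $u:a\to a'$ in $S(a)$. This gives $v=v'u$, where $v'\in[a',g_\beta]$ lifts to $g_\alpha$. The possible pairs $(u,v')$ form a set independent of $\alpha$. Hence one pair occurs for unboundedly many $\alpha$, and its $v'$ is persistent.

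Iterating the claim gives a sequence $a=a_0\to a_1\to\cdots$ of $U$-null morphisms over $g_\beta$. Since the poset $\mathbb N$ is free on a graph, a choice of homotopies makes this a diagram in $\mathrm{Ar}(\mathcal C)_{/g_\beta}$. So $v$ factors through $a_\infty=\operatorname{colim}a_n$. Each $Ua_n\to Ua_{n+1}$ factors through an invertible arrow $e_n$. By cofinality in the sequence $Ua_0\to e_0\to Ua_1\to e_1\to\cdots$, we have $Ua_\infty\simeq\operatorname{colim}e_n$, which is invertible. ∎

**Theorem 2.3.** *Let $(g_\alpha)$ be an inverse system in $\mathrm{Ar}(\mathcal C)$ indexed by all ordinals. Assume:*

*(i) every $g_{\alpha+1}\to g_\alpha$ is $U$-null;*

*(ii) $g_\lambda\simeq\lim_n g_{\alpha_n}$ whenever $\alpha_0<\alpha_1<\cdots$ has supremum $\lambda$;*

*(iii) every morphism from a $U$-equivalence to any $g_\alpha$ is null. This is automatic if $U$ is conservative.*

*Then $g_\lambda$ is invertible for some $\lambda$.*

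*Proof.* Choose a set $\mathcal G$ of objects such that the functors $\mathrm{Map}(G,-)$, $G\in\mathcal G$, are jointly conservative. Let $\mathcal I$ be the set of arrows $S^{k-1}\otimes G\to G$ with $G\in\mathcal G$ and $k\ge0$, where $S^{-1}=\emptyset$. By Lemma 2.2 and (iii), there are ordinals $\alpha_0<\alpha_1<\cdots$ such that every composite
$$a\to g_{\alpha_{n+1}}\to g_{\alpha_n},\qquad a\in\mathcal I,$$
is null. Let $\lambda=\sup\alpha_n$.

Write $g_\alpha:X_\alpha\to Y_\alpha$. Fix $G\in\mathcal G$ and $y:G\to Y_\lambda$. Let $H_n$ be the fibre of $\mathrm{Map}(G,g_{\alpha_n})$ over the image of $y$. By (ii), the fibre of $\mathrm{Map}(G,g_\lambda)$ over $y$ is $\lim H_n$. It suffices to show that this space is contractible.

A map $S^{k-1}\to H_{n+1}$ determines a square from $S^{k-1}\to *$ to $\mathrm{Map}(G,g_{\alpha_{n+1}})$. By adjunction and the choice of $\alpha_{n+1}$, the composite square to $\mathrm{Map}(G,g_{\alpha_n})$ factors through the identity of a point. Taking fibres, we find that $S^{k-1}\to H_{n+1}\to H_n$ factors through a point.

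For $k=0$ this says that every $H_n$ is nonempty. For $k=1$ it says that the image of $\pi_0H_{n+1}\to\pi_0H_n$ is a single element. Thus $\lim\pi_0H_n$ is a point, and $\lim H_n$ is nonempty. Choose a base point in it. The cases $k\ge2$ say that all the homomorphisms $\pi_jH_{n+1}\to\pi_jH_n$, $j\ge1$, are trivial. These towers of groups therefore have trivial $\lim$ and $\lim^1$. By the Milnor sequences [BK, IX.3.1], $\lim H_n$ is contractible. ∎

**Proof of Theorem 4.** By [HTT, 5.5.4.15–16], the $U$-local objects are reflective, and the unit $X\to LX$ of the reflection is a $U$-equivalence. The values of $F$ are local, and local objects are closed under limits. So every $T_\alpha$ is local, and the tower extends to a tower of arrows $g_\alpha:LX\to T_\alpha$.

Transposing the pullback square that defines $T_{\alpha+1}$ shows that $UT_{\alpha+1}\to UT_\alpha$ factors, under $UX$, through $UX\simeq ULX$. This gives (i). Condition (ii) holds by construction. A morphism from a $U$-equivalence $a$ to $g_\alpha$ factors through the invertible arrow $La$, which gives (iii).

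Hence $LX\simeq T_\lambda$ for some $\lambda$. Then $FUX\to FUT_\lambda$ is invertible, so the tower is constant from $\lambda$ on. Each $T_\alpha$ lies in the limit closure of the image of $F$, which proves the second assertion. Finally, by the Yoneda lemma, $U$ is conservative exactly when every object is local. ∎

## 3. Towers in ordinary categories

We return to the adjunction $U:\mathbf C\rightleftarrows\mathbf M:F$.

**Construction 3.1.** Let $(\mathsf L,\mathsf R)$ be one of the two weak factorization systems of $\mathbf M$, and let $f:A\to B$ be a map in $\mathbf C$. We define a tower of maps $f_\alpha:A\to B_\alpha$ with $f_0=f$, taking limits at limit ordinals. Given $f_\alpha$, factor $Uf_\alpha$ as
$$UA\xrightarrow{\,j_\alpha\in\mathsf L\,}E_\alpha\xrightarrow{\,q_\alpha\in\mathsf R\,}UB_\alpha,$$
and set
$$B_{\alpha+1}=B_\alpha\times_{FUB_\alpha}FE_\alpha,\qquad f_{\alpha+1}=(f_\alpha,j_\alpha^\sharp).$$
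This is the usual Adams-type step. The transpose of the projection $B_{\alpha+1}\to FE_\alpha$ shows:

$(*)$ *the map $UB_{\alpha+1}\to UB_\alpha$ factors, under $UA$, through $j_\alpha:UA\to E_\alpha$.*

**Lemma 3.2.** *For any class $\mathsf Y$, the class $\widehat{\mathrm{Post}}(\mathsf Y)$ is closed under pullbacks and composites of continuous towers. Consequently, for every weak Postnikov presentation $(\mathsf X,\mathsf Z)$ of $\mathbf M$,*
$$\widehat{\mathrm{Post}}(F\mathsf X)=\widehat{\mathrm{Post}}(F\mathsf{Fib}),\qquad \widehat{\mathrm{Post}}(F\mathsf Z)=\widehat{\mathrm{Post}}(F(\mathsf{Fib}\cap\mathsf W)).$$

*Proof.* Suppose $P'\to P$ is a retract of $n\in\mathrm{Post}(\mathsf Y)$. Pulling $n$ back to $P$ exhibits $P'\to P$ as a retract *over $P$* of a map in $\mathrm{Post}(\mathsf Y)$. This property is stable under pullback.

Now let $(P_\alpha)$ be a continuous tower in which $P_{\alpha+1}$ is a retract over $P_\alpha$ of a map $N_\alpha\to P_\alpha$ in $\mathrm{Post}(\mathsf Y)$. We build a continuous tower $(P'_\alpha)$ that has $(P_\alpha)$ as a retract. Put $P'_0=P_0$ and $P'_{\alpha+1}=P'_\alpha\times_{P_\alpha}N_\alpha$, using the retraction $P'_\alpha\to P_\alpha$. The new section has components $P_{\alpha+1}\to P_\alpha\to P'_\alpha$ and $P_{\alpha+1}\to N_\alpha$. The new retraction is $P'_{\alpha+1}\to N_\alpha\to P_{\alpha+1}$. At limit ordinals take limits. The composite of $(P'_\alpha)$ lies in $\mathrm{Post}(\mathsf Y)$.

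The two equalities follow, since $F\mathsf X\subseteq F\mathsf{Fib}\subseteq\widehat{\mathrm{Post}}(F\mathsf X)$, and likewise for $\mathsf Z$. ∎

**Lemma 3.3.** *Let $(N_\alpha)_{\alpha\le\lambda}$ be an inverse system in $\mathbf C$. Suppose each $UN_{\alpha+1}\to UN_\alpha$ factors through an object $E_\alpha$ for which $\emptyset\to E_\alpha$ is a trivial cofibration. If $q:Z\to N_0$ is a retract of the composite of an $F\mathsf{Fib}$-tower of length $\lambda$, then $N_\lambda\to N_0$ lifts through $q$.*

*Proof.* Let $(P_\alpha)$ be the tower, and let $s_0:N_0\to P_0$ come from the retract diagram. We extend $s_0$ to compatible maps $s_\alpha:N_\alpha\to P_\alpha$. At limit ordinals use the continuity of $(P_\alpha)$.

Suppose $P_{\alpha+1}=P_\alpha\times_{FV}FV'$ with $V'\to V$ a fibration. The map $s_\alpha$ gives $UN_\alpha\to V$, whose restriction to $E_\alpha$ lifts to $V'$. The transpose of $UN_{\alpha+1}\to E_\alpha\to V'$, together with $s_\alpha$, defines $s_{\alpha+1}$. The required lift is $s_\lambda$ followed by the retraction $P_\lambda\to Z$. ∎

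**Lemma 3.4** (compare [HS, Proposition 5.11]). *Conditions (T) and (Ac) imply the acyclicity condition.*

*Proof.* Given $f:A\to B$, choose a cofibration $i:UA\to Q$ with $Q\to *$ a trivial fibration. Then $f$ is the composite
$$A\xrightarrow{(i^\sharp,f)}FQ\times B\longrightarrow B.\tag{3.1}$$
The first map lies in $U^{-1}\mathsf{Cof}$ and the second in $U^{-1}\mathsf W$. If $f$ has the right lifting property against the first, it is a retract of the second. ∎

## 4. Combinatorial model categories

Whenever the left-induced structure exists, $F$ is right Quillen. So $\widehat{\mathrm{Post}}(F\mathsf X)$ consists of fibrations and $\widehat{\mathrm{Post}}(F\mathsf Z)$ of trivial fibrations.

We use three standard facts about the localization of a combinatorial model category at its weak equivalences [HA, 1.3.4.22, 1.3.4.23, 1.3.4.26]. It is a presentable ∞-category. Homotopy limits become limits in it. A left Quillen functor between such model categories induces a functor that preserves colimits.

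**Proof of Theorem 2.** (a) Apply Construction 3.1 to $f:A\to B$, with $j_\alpha$ a trivial cofibration and $q_\alpha\in\mathrm{Post}(\mathsf X)$. All transition maps of the tower lie in $\mathrm{Post}(F\mathsf X)$. We must show that some $f_\lambda$ is a weak equivalence.

By the existence theorem $\mathbf C$ is combinatorial, and hence so is $\mathbf C/B$. The functor $\mathbf C/B\to\mathbf M$ induced by $U$ is left Quillen, and it preserves and reflects weak equivalences. It therefore induces a colimit-preserving functor $\mathcal C\to\mathcal M$ between the presentable localizations. This functor is conservative, because every arrow of $\mathcal C$ is equivalent to the image of a map in $\mathbf C/B$, and localizing a model category inverts only the weak equivalences.

Let $g_\alpha\in\mathrm{Ar}(\mathcal C)$ be the image of $f_\alpha$. We check the hypotheses of Theorem 2.3. Condition (i) is $(*)$, and (iii) follows from conservativity. For (ii), the sources form a constant tower. The targets $B_{\alpha_n}$ form a tower of fibrations between fibrant objects of $\mathbf C/B$, so their limit $B_\lambda$ is a homotopy limit. Thus some $g_\lambda$ is invertible, and $f_\lambda$ is a weak equivalence.

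(b) The condition is clearly necessary. Assume it, and let $f$ be a fibration. By (a) for the generic presentation, $f=qw$ with $w$ a weak equivalence and $q\in\mathrm{Post}(F\mathsf{Fib})$. Write $w=pj$ with $j$ a trivial cofibration and $p$ a trivial fibration. Then $f$ is a retract of $qp$. Since $p\in\widehat{\mathrm{Post}}(F\mathsf Z)\subseteq\widehat{\mathrm{Post}}(F\mathsf{Fib})$, Lemma 3.2 gives $f\in\widehat{\mathrm{Post}}(F\mathsf X)$. ∎

**Proof of Theorem 1.** Clearly (3) implies (2). Statement (2) implies (1), because $FQ\times B\to B$ is then a trivial fibration. Statement (1) implies (2) by Lemma 3.4 and the existence theorem.

Assume (2), and let $f:A\to B$ be a map. Choose a cofibration $UA\to Q$ with $Q\to *$ in $\mathrm{Post}(\mathsf Z)$. Then (3.1) factors $f$ as a cofibration followed by a map in $\mathrm{Post}(F\mathsf Z)$.

For the other factorization, use Theorem 2(a) to write $f=qw$, with $w:A\to B'$ a weak equivalence and $q\in\mathrm{Post}(F\mathsf X)$. Choose a trivial cofibration $Q\to Q'$ with $Q'\to *$ in $\mathrm{Post}(\mathsf X)$. By two-out-of-three, $Q'\to *$ is a trivial fibration. Using the cofibration $UA\to Q'$, factor $w$ as
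$$A\to FQ'\times B'\to B'.$$
The second map is a trivial fibration and lies in $\mathrm{Post}(F\mathsf X)$. The first is a cofibration by (T), and hence a trivial cofibration. Composing the second map with $q$ gives the required factorization.

The retract argument now identifies the fibrations and the trivial fibrations. ∎

**Corollary 4.1.** *Let $R$ be any commutative ring, $A$ any nonnegatively graded dg $R$-algebra, and $V$ any $A$-coring. Give the category $\mathcal M_A$ of dg modules its injective model structure, and the category $\mathcal M_A^V$ of comodules the left-induced structure. Then every map of comodules is a trivial cofibration followed by the composite of a tower of pullbacks of maps $q\otimes_AV$, with $q$ a fibration of modules. The fibrations are exactly the retracts of such composites.*

*Proof.* The category $\mathcal M_A$ is combinatorial, with the monomorphisms as cofibrations and the quasi-isomorphisms as weak equivalences [HS, Proposition 3.11]. So (T) holds. The comonad $-\otimes_AV$ preserves colimits and is therefore accessible.

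If $Q\to0$ is a trivial fibration, the inclusion of $Q$ into the cone on its identity splits. Then $Q\otimes_AV$ is also a retract of the cone on its identity, so it is acyclic. As $U$ is additive, $U(FQ\times B)=(Q\otimes_AV)\oplus UB$. Hence (Ac) holds, and Theorem 1 applies. ∎

The existence of this model structure is known from [HKRS]; the description of its fibrations is the new part. In [HS, Theorem 6.2], $R$ is semihereditary, $A$ is augmented with $H_1A=0$, and $V$ is semifree of finite type with $R\otimes_AV$ homologically simply connected.

**Proposition 4.2.** *There is a tractable accessible comonad on a combinatorial model category with the following property. For each ordinal $\lambda$, some fibration of coalgebras is not a retract of the composite of any $F\mathsf{Fib}$-tower of length $\lambda$.*

*Proof.* Let $\mathbf M=\mathrm{Ab}\times\mathrm{Vect}_{\mathbb F_p}$. Let all maps be cofibrations. Let a map be a fibration if its first component is invertible, and a weak equivalence if its second component is. This is a product of two combinatorial model structures.

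The functor $U:\mathrm{Ab}\to\mathbf M$, $UG=(G,G/pG)$, has right adjoint $F(G,V)=G\times V$. Since $U$ has a left inverse, it is conservative and $U$-split pairs have split equalizers. So $U$ is comonadic by Beck's theorem. The comonad preserves colimits. It is tractable, because all maps are cofibrations and all trivial fibrations are invertible.

Let $G$ be a reduced abelian $p$-group. A trivial cofibration in $\mathrm{Ab}$ has $p$-divisible cokernel, which admits no nonzero map to $G$. So $0\to G$ is a fibration. Put $N_\alpha=p^\alpha G$. The map $UN_{\alpha+1}\to UN_\alpha$ factors through $(N_{\alpha+1},0)$, and $0\to(N_{\alpha+1},0)$ is a trivial cofibration. If $0\to G$ is a retract of the composite of a tower of length $\lambda$, Lemma 3.3 gives $p^\lambda G=0$. But there are reduced $p$-groups of every length [Wa]. ∎

The proof of [HS, Theorem 5.8] produces $F\mathsf{Fib}$-towers of length $\omega+1$. So no choice of filtration makes that theorem apply to this comonad, whereas Theorem 1 does apply.

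## 5. Measurable cardinals suffice

Recall that a measurable cardinal $\kappa$ is inaccessible and carries a nonprincipal $\kappa$-complete ultrafilter. The idea of using large cardinals to produce a map going backwards in a long tower comes from work on weak Vopěnka's principle; see [Wi].

**Proposition 5.1.** *Let $\Phi$ be an accessible endofunctor of a locally presentable category $\mathbf D$, with a natural transformation $\epsilon:\Phi\to\mathrm{id}$. Let $(D_\alpha)$ be a continuous tower whose successor maps are $\epsilon:D_{\alpha+1}=\Phi D_\alpha\to D_\alpha$. For every sufficiently large measurable $\kappa$, the map $D_{\kappa+1}\to D_\kappa$ has a section.*

*Proof.* Choose a regular $\mu$ such that $\mathbf D$ is locally $\mu$-presentable and $\Phi$ preserves $\mu$-filtered colimits. Let $\mathcal G$ be a skeleton of the $\mu$-presentable objects. For $G\in\mathcal G$, the functor $\mathbf D(G,\Phi-)$ preserves $\mu$-filtered colimits, so it is left Kan extended from $\mathcal G$. Hence
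$$\mathbf D(G,\Phi-)\cong\operatorname*{colim}_{j\in J_G}\mathbf D(G_j,-)\tag{5.1}$$
for a small category $J_G$ and objects $G_j\in\mathcal G$.

Let $\kappa$ be measurable and larger than $\mu$ and the cardinalities of all $J_G$ and all $\mathbf D(G,D_0)$. By (5.1), inaccessibility and induction, $|\mathbf D(G,D_\alpha)|<\kappa$ for all $G\in\mathcal G$ and $\alpha<\kappa$.

Fix a nonprincipal $\kappa$-complete ultrafilter $\mathcal U$ on $\kappa$. For a family $(Z_\alpha)_{\alpha<\kappa}$, put
$$\textstyle\prod_{\mathcal U}Z_\alpha=\operatorname*{colim}_{S\in\mathcal U}\prod_{\alpha\in S}Z_\alpha .$$
The colimit is $\kappa$-filtered. So each $\mathbf D(G,-)$ preserves these ultraproducts, and there is a comparison map $c:\Phi\prod_{\mathcal U}Z_\alpha\to\prod_{\mathcal U}\Phi Z_\alpha$ with $(\prod_{\mathcal U}\epsilon)\,c=\epsilon$.

Any function from $\kappa$ to a smaller set is constant on a member of $\mathcal U$. Apply this to the index of a summand and to the shape of a finite zigzag. It shows that ultraproducts of sets commute with coproducts of fewer than $\kappa$ sets and with coequalizers, hence with $J_G$-indexed colimits. It also shows that a set of cardinality less than $\kappa$ equals its ultrapower. The functors $\mathbf D(G,-)$ are jointly conservative. Therefore $c$ is invertible, by (5.1), and so is the diagonal $D_\beta\to\prod_{\mathcal U}D_\beta$ for each fixed $\beta<\kappa$.

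Let $D_{\mathcal U}=\prod_{\mathcal U}D_\alpha$. The projections of $D_\kappa$ give $d:D_\kappa\to D_{\mathcal U}$. For $\beta<\kappa$ the set $\{\alpha:\alpha\ge\beta\}$ is in $\mathcal U$, so the transition maps give $D_{\mathcal U}\to\prod_{\mathcal U}D_\beta\cong D_\beta$. These maps are compatible and define $\ell:D_{\mathcal U}\to D_\kappa$ with $\ell d=1$.

The projections $D_\kappa\to D_{\alpha+1}$ give $d':D_\kappa\to\prod_{\mathcal U}\Phi D_\alpha\cong\Phi D_{\mathcal U}$ with $\epsilon d'=d$. Then $\epsilon\circ\Phi\ell\circ d'=\ell\epsilon d'=\ell d=1$. ∎

**Proof of Theorem 3, (1)⇒(2).** Perform Construction 3.1 with an accessible functorial factorization for $(\mathsf L,\mathsf R)$. The step $f_\alpha\mapsto f_{\alpha+1}$ is an endofunctor of the locally presentable category $A/\mathbf C$, with a natural map to the identity. It is accessible, because $U$, $F$, the factorization and pullbacks are.

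By Proposition 5.1, some $B_{\kappa+1}\to B_\kappa$ has a section under $A$. By $(*)$, $Uf_\kappa$ is then a retract of $j_\kappa$, so it lies in $\mathsf L$. Thus $f$ is a map in $U^{-1}\mathsf L$ followed by one in $\mathrm{Post}(F\mathsf R)$. Applying this to both weak factorization systems, and using the retract argument, gives the claim for the generic presentation. Lemma 3.2 gives it for weak presentations.

**(2)⇒(3).** The model structure exists by Lemma 3.4 and the existence theorem, so (2) applies. ∎

## 6. Measurable cardinals are necessary

We prove (3)⇒(1) of Theorem 3 by contraposition. Suppose that no measurable cardinal exceeds the infinite cardinal $\kappa$. Then every $\kappa^+$-complete ultrafilter on any set is principal, since otherwise its degree of completeness would be a measurable cardinal above $\kappa$. We construct a counterexample to (3).

### Step 1: a slender object

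Let $k=\mathbb F_2$. Let $\mathbf B$ be the category of pairs of $k$-vector spaces $(V',V)$ with linear maps $\Sigma:V'\to V$ and $c_i:V'\to V$ for $i<\kappa$. Let $I=(k^{(\kappa)},k)$, where the $c_i$ are the coordinates of the direct sum $k^{(\kappa)}$ and $\Sigma$ is their sum. The following is a version of Łoś's theorem on slender groups; compare [ABCPR].

**Lemma 6.1.** *For every set $S$, the projections $\mathrm{pr}_s$, $s\in S$, form a basis of $\mathbf B(I^S,I)$.*

*Proof.* They are linearly independent. A morphism $(\phi',\phi)$ is determined by $\phi:k^S\to k$, because $c_i\phi'=\phi c_i$. Regard $\phi$ as a function on subsets of $S$.

Given disjoint subsets $(T_i)_{i<\kappa}$, define $x\in(k^{(\kappa)})^S$ to be the $i$th basis vector on $T_i$ and zero outside the union. Then $\phi(T_i)=c_i\phi'(x)$ and $\phi(\bigcup T_i)=\Sigma\phi'(x)$. So only finitely many $\phi(T_i)$ are nonzero, and $\phi(\bigcup T_i)=\sum\phi(T_i)$.

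Let $\mathcal N$ consist of the sets on all of whose subsets $\phi$ vanishes. By the previous paragraph, $\mathcal N$ is an ideal closed under unions of $\kappa$ sets, and there is no infinite disjoint family of sets outside $\mathcal N$. An infinite Boolean algebra contains a sequence of disjoint nonzero elements, and such a sequence in $P(S)/\mathcal N$ could be represented by disjoint sets. So $P(S)/\mathcal N$ is finite.

Each of its atoms defines a $\kappa^+$-complete ultrafilter on $S$, which must be principal. Hence some finite subset of $S$ has its complement in $\mathcal N$, and $\phi$ is a finite sum of projections. ∎

Let $\mathbf A$ be the category of objects of $\mathbf B$ equipped with two endomorphisms $t,\pi$. It is the category of representations of a quiver, so it is abelian and locally presentable. For $N\in\mathbf A$, let $\Phi N=N\oplus N$ with
$$t(x,y)=(tx,\ ty+\pi x),\qquad \pi(x,y)=(\pi x,0).$$
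The functor $\Phi$ is exact and preserves colimits. The first projection $\epsilon:\Phi N\to N$ is a natural map in $\mathbf A$. The second projection $h$ is a map in $\mathbf B$ satisfying
$$ht=th+\pi\epsilon,\qquad h\pi=0.\tag{6.1}$$

### Step 2: the model category

Let $\mathbf M$ be the category of arrows $Z=(d:Z_1\to Z_0)$ of $\mathbf A$. Let $\mathcal X$ be the class of objects for which $d$ has a section. It is closed under finite sums and retracts. Its objects are the sums of an object $(1:N\to N)$ and an object $(N'\to0)$. Put
$$LZ=(1_{Z_0})\oplus(Z_1\to0),\qquad RZ=(1_{Z_1})\oplus(\ker d\to0).$$
Maps from $Z$ to $(1_N)$ and to $(N\to0)$ correspond to maps $Z_0\to N$ and $Z_1\to N$, respectively. Maps from these two objects to $Z$ correspond to maps $N\to Z_1$ and $N\to\ker d$. So every map from $Z$ to an object of $\mathcal X$ factors through the canonical map $Z\to LZ$. Every map from an object of $\mathcal X$ to $Z$ factors through $RZ\to Z$.

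Define a map $Z\to Y$ to be

* a *cofibration* if every map $Z\to X$ with $X\in\mathcal X$ extends to $Y$;
* a *fibration* if every map $X\to Y$ with $X\in\mathcal X$ lifts to $Z$;
* a *weak equivalence* if it is invertible modulo the ideal of maps that factor through $\mathcal X$.

This is an instance of a construction of Beligiannis [Be]. We verify the axioms. All three classes are closed under retracts, and weak equivalences satisfy two-out-of-three.

Let $f:Z\to Y$ be a cofibration and a weak equivalence. Then $gf=1+ba$ for some $g$, some $b$, and some $a:Z\to X$ with $X\in\mathcal X$. Writing $a=a'f$ gives $(g-ba')f=1$. So $f$ is an inclusion $Z\to Z\oplus X'$. The object $X'$ is zero modulo the ideal, hence lies in $\mathcal X$. Conversely, every such inclusion is a trivial cofibration. Dually, the trivial fibrations are the projections $X'\oplus Y\to Y$ with $X'\in\mathcal X$. The lifting axioms follow at once.

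The factorizations are $Z\to Z\oplus RY\to Y$ and $Z\to LZ\oplus Y\to Y$. They preserve filtered colimits, so $\mathbf M$ is an accessible model category. Its cofibrations are left cancellable, and they include all maps whose two components are split monomorphisms.

### Step 3: the comonad

Let $\mathbf C$ be another copy of the arrow category of $\mathbf A$. Define $U:\mathbf C\to\mathbf M$ by
$$UZ=\big((\epsilon,d):\Phi Z_0\oplus Z_1\to Z_0\big).$$
This functor is exact and faithful and preserves colimits. So it has a right adjoint $F$ and is comonadic, and $K=UF$ is accessible. Condition (T) holds because cofibrations are left cancellable.

Every map in $\mathbf C$ factors as $Z\to LZ\oplus Y\to Y$. The components of the first map are split monomorphisms, and this remains true after applying $U$. The second map lies in $U^{-1}\mathsf W$, because $U\mathcal X\subseteq\mathcal X$. The retract argument gives the acyclicity condition. Thus the left-induced structure exists, and (Ac) holds.

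### Step 4: a long tower

For an ordinal $\alpha$, let $S_\alpha$ be the set of finite subsets of $\alpha$. Make $W_\alpha=I^{S_\alpha}$ an object of $\mathbf A$ by
$$\mathrm{pr}_\emptyset t=0,\qquad \mathrm{pr}_\emptyset\pi=\mathrm{pr}_\emptyset,\qquad \mathrm{pr}_st=\mathrm{pr}_{s\setminus\{\min s\}},\qquad \mathrm{pr}_s\pi=0\quad(s\neq\emptyset).$$
These objects are modelled on the duals of Walker's groups [Wa]. The projections $W_\beta\to W_\alpha$, $\alpha\le\beta$, are maps in $\mathbf A$.

Identify $W_{\alpha+1}$ with $W_\alpha\oplus W_\alpha$ by separating the coordinates $s$ and $s\cup\{\alpha\}$, for $s\in S_\alpha$. Then $\mathrm{pr}_sh=\mathrm{pr}_{s\cup\{\alpha\}}$, and composing with each $\mathrm{pr}_s$ verifies (6.1). So $W_{\alpha+1}\to W_\alpha$ is the map $\epsilon:\Phi W_\alpha\to W_\alpha$.

Put $N_\alpha=(0\to W_\alpha)\in\mathbf C$, so that $UN_\alpha=(\epsilon:\Phi W_\alpha\to W_\alpha)$. The target component of $UN_{\alpha+1}\to UN_\alpha$ is $\epsilon$. Hence this map factors through the object
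$$E_\alpha=\big(\Phi W_\alpha\times_{W_\alpha}\Phi W_\alpha\to\Phi W_\alpha\big).$$
The diagonal is a section, so $E_\alpha\in\mathcal X$ and $0\to E_\alpha$ is a trivial cofibration. Thus Lemma 3.3 applies to $(N_\alpha)$.

### Step 5: a fibration that is not a retract of a tower

Factor $0\to N_0$ in $\mathbf C$ as a trivial cofibration $0\to Z$ followed by a fibration $q:Z\to N_0$. Suppose that $q\in\widehat{\mathrm{Post}}(F\mathsf{Fib})$. By Lemma 3.3, there are an ordinal $\lambda$ and a map $u:W_\lambda\to Z_0$ in $\mathbf A$ with $q_0u=\mathrm{pr}_\emptyset$. Here $q_0:Z_0\to W_0=I$ satisfies
$$q_0t=0,\qquad q_0\pi=q_0,\qquad q_0d=0.$$

Since $UZ\in\mathcal X$, there are maps $\sigma:Z_0\to\Phi Z_0$ and $\sigma':Z_0\to Z_1$ in $\mathbf A$ with $\epsilon\sigma+d\sigma'=1$. Put $e=\epsilon\sigma$ and $H=h\sigma$. Then $q_0e=q_0$, and (6.1) gives
$$Ht=tH+\pi e,\qquad H\pi=0.$$
Let $\phi_n=q_0H^n$. Then $\phi_1t=q_0tH+q_0\pi e=\phi_0$. For $n\ge1$ we have $\phi_n\pi=0$, so by induction
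$$\phi_{n+1}t=\phi_ntH+\phi_n\pi e=\phi_{n-1}H=\phi_n .$$
Hence the maps $\psi_n=\phi_nu:I^{S_\lambda}\to I$ in $\mathbf B$ satisfy $\psi_0=\mathrm{pr}_\emptyset$ and $\psi_{n+1}t=\psi_n$.

By Lemma 6.1, each $\psi_n$ is uniquely a finite sum of distinct projections. If $\mathrm{pr}_s$ occurs in $\psi_n$, then some $\mathrm{pr}_{s'}$ with $s'\ne\emptyset$ and $s'\setminus\{\min s'\}=s$ occurs in $\psi_{n+1}$. Starting from $s_0=\emptyset$, we obtain sets $s_n$ with $s_{n+1}\setminus\{\min s_{n+1}\}=s_n$. Then
$$\min s_1>\min s_2>\min s_3>\cdots$$
is an infinite descending sequence of ordinals, which is impossible.

So the fibration $q$ is not in $\widehat{\mathrm{Post}}(F\mathsf{Fib})$, and (3) fails. This completes the proof of Theorem 3. ∎
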